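\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{mdframed}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{Lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corl}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{ques}[theo]{Question}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\MI}{\mathsf{MI}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defeq}{\coloneqq}
\newcommand{\0}{\varnothing}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Coloring graphs with a forbidden subgraph in small space]{Coloring graphs with a forbidden subgraph\\ in small space and many passes}
\author{Claude}
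\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alon and Assadi showed in 2020 that an $n$-vertex triangle-free graph of maximum degree $\Delta$ can be colored with $O(\Delta/\log\Delta)$ colors in one pass over its edges, using about $n\Delta^{\gamma}$ bits of memory for any fixed $\gamma>0$. Their work leaves open whether nearly linear memory suffices when more passes are allowed. We prove that this requires $\Delta^{\Omega(1)}$ passes. More precisely, suppose that the product of the memory and the number of passes is $nK$. For $\Delta$ up to a small power of $n$, we show that $(1/2-o(1))\Delta/\log K$ colors are necessary, even on graphs of any fixed girth. We also show that $(1/2+o(1))\Delta/\log K$ colors can be achieved in one pass on $F$-free graphs, for every bipartite $F$ and $(\log n)^{\omega(1)}\leq K\leq\Delta^{c(F)}$. This halves the best previous constant. It follows that, for every bipartite $F$ containing a cycle, the optimal trade-off in this range is asymptotically independent of $F$ and of the number of passes.
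\end{abstract}

\maketitle

\section{Introduction}

\subsection{The trade-off between colors and memory}

Logarithms are natural and graphs are simple throughout. A graph is \emph{$F$-free} if it contains no copy of $F$, induced or otherwise. The \emph{codegree} of two distinct vertices is the number of their common neighbors.

In the \emph{streaming model}, the edges of a graph on the vertex set $[n]$ are listed once each, in an arbitrary order. A randomized algorithm reads this list $P$ times, keeps at most $S$ bits of memory, and at the end must hold a proper coloring with probability at least $2/3$. It knows $n$ and an upper bound $\Delta$ on the maximum degree, and its running time is unrestricted. It is a \emph{semi-streaming} algorithm if $S\leq n(\log n)^{O(1)}$. One pass of a semi-streaming algorithm suffices to find a $(\Delta+1)$-coloring, by a theorem of Assadi, Chen, and Khanna \cite{ACK}, and even the $\Delta$-coloring promised by Brooks's theorem \cite{AKM}.

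Forbidding a subgraph can lower the chromatic number far below $\Delta$. Johansson \cite{Joh} proved that triangle-free graphs satisfy $\chi(G)=O(\Delta/\log\Delta)$. The bound $\chi(G)\leq(1+o(1))\Delta/\log\Delta$ is due to Kim \cite{Kim} for girth five, to Molloy \cite{Mol} for triangle-free graphs, and to Anderson, Bernshteyn, and Dhawan \cite{ABD} for graphs excluding a fixed bipartite graph. This paper is about the following question.

\begin{ques}\label{ques:main}
How much memory, and how many passes, does it take to color an $F$-free graph with $o(\Delta)$ colors? In particular, can a semi-streaming algorithm with few passes attain Johansson's bound?
\end{ques}

The closest earlier work is that of Alon and Assadi.

\begin{theo}[Alon--Assadi \cite{AA}]\label{theo:AA}
For every fixed $0<\gamma<1$, triangle-free graphs can be colored with $O(\Delta/(\gamma\log\Delta))$ colors in one pass and $n\Delta^\gamma(\log n)^{O(1)}$ bits of memory.
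\end{theo}

Their main proof uses \emph{palette sparsification}, in which each vertex samples a short random list of colors; see \cite{Dha} for extensions. They also prove that the lists must have size $\Delta^{\Omega(1)}$. That limits one method, but not algorithms in general. Lower bounds are known for other streaming coloring problems \cite{ASY,BCG,FH}. To our knowledge, none of them rules out a positive answer to the second part of Question~\ref{ques:main}.

To state our results, let $q_F(n,\Delta,K)$ be the least $q$ for which some streaming algorithm with
\[
    P\cdot S\,\leq\, nK
\]
finds a proper $q$-coloring of every $n$-vertex $F$-free graph of maximum degree at most $\Delta$. If $F$ is a forest, then $F$-free graphs have $O(n)$ edges and can be stored in full, so we only consider graphs $F$ that contain a cycle. When $F$ is bipartite, we determine $q_F$ asymptotically.

\begin{theo}\label{theo:main}
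For every bipartite graph $F$ containing a cycle, there is $c>0$ with the following property. For each $\eps>0$, there is $C$ such that if $n\geq C$, $\Delta\leq n^c$, and $(\log n)^C\leq K\leq\Delta^c$, then
\[
    \left(\frac12-\eps\right)\frac{\Delta}{\log K}\,\leq\, q_F(n,\Delta,K)\,\leq\,\left(\frac12+\eps\right)\frac{\Delta}{\log K}.
\]
The upper bound is attained in a single pass.
\end{theo}

For example, let $\Delta$ be a small fixed power of $n$ and let $\gamma>0$ be a small constant. The least value of $PS$ needed to color $C_4$-free graphs with $\Delta/(\gamma\log\Delta)$ colors is then $n\Delta^{\gamma/2+o(1)}$. For triangles we obtain the same lower bound, and it is tight up to a factor of $2$.

\begin{corl}\label{corl:triangle}
For each $\eps>0$, there is $C$ such that if $n\geq C$ and $(\log n)^C\leq K\leq\Delta\leq n^{1/5}$, then
\[
    \left(\frac12-\eps\right)\frac{\Delta}{\log K}\,\leq\, q_{K_3}(n,\Delta,K)\,\leq\,(1+\eps)\frac{\Delta}{\log K}.
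\]
\end{corl}

Thus the second part of Question~\ref{ques:main} has a negative answer. For $\Delta=\lfloor n^{1/5}\rfloor$, a semi-streaming algorithm that colors triangle-free graphs with $O(\Delta/\log\Delta)$ colors needs $n^{\Omega(1)}$ passes. With polylogarithmically many passes, the best possible number of colors is $\Theta(\Delta/\log\log n)$.

Table~\ref{table} compares these results with what was available before. The two entries equal to $1$ come from a standard reduction (see \cite[\S6]{AA} and \cite{BCG}). One splits the vertices at random into parts that induce degree about $K$, stores each part, and colors the parts with disjoint palettes.

\begin{table}[h]
\caption{Bounds on the leading constant in $q_F(n,\Delta,K)$, in units of $\Delta/\log K$.}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
$F$ & Constant & References\\\hline\hline
$K_3$ & finite & Alon--Assadi \cite{AA}\\\hline
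$K_3$ & $\leq1$ & random partition and \cite{Mol}\\\hline
bipartite & $\leq1$ & random partition and \cite{ABD}\\\hline
bipartite & $\leq1/2$ & Theorem~\ref{theo:upper}\\\hline
contains a cycle & $\geq1/2$ & Theorem~\ref{theo:lower}\\\hline
\end{tabular}
\end{table}

\subsection{Communication complexity}

Our lower bound holds in a stronger model. The edges of the graph are partitioned among $k$ players, who share a random string and write bits on a common blackboard. The contents of the board, together with the random string, determine who writes next and what the output is. The number of rounds is unlimited.

\begin{theo}\label{theo:lower}
For all $\eps>0$ and integers $g\geq3$, there are $k$, $K_0$, $n_0$ with the following property. Let
\[
    n\geq n_0,\qquad K\geq K_0,\qquad \log^2n\leq\Delta\leq n^{1/(g+2)},\qquad q\leq\left(\frac12-\eps\right)\frac{\Delta}{\log K}.
\]
Consider a randomized $k$-player protocol that writes at most $nK$ bits and outputs a map $[n]\to[q]$. Then there is an input graph of maximum degree at most $\Delta$ and girth greater than $g$, with a partition of its edges, on which the output is a proper coloring with probability at most $e^{-n/(2\Delta)}$.
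\end{theo}

Theorem~\ref{theo:lower} applies to problems in which every input has a solution, and a solution can be announced and checked with $O(n\log n)$ bits. The difficulty therefore lies entirely in finding one.

\subsection{Algorithmic considerations}

The upper bound in Theorem~\ref{theo:main} comes from the following statement.

\begin{theo}\label{theo:upper}
For all integers $s\geq2$ and all $\eps>0$, there is $C$ such that the following holds whenever $n\geq C$, $\Delta\leq n$, and $(\log n)^C\leq K\leq\Delta^{1/(2000s)}$. There is a one-pass algorithm with $nK$ bits of memory that, with probability at least $1-1/n$, properly colors a given $K_{s,s}$-free graph of maximum degree at most $\Delta$ using at most $(1/2+\eps)\Delta/\log K$ colors.
\end{theo}

The constant $1/2$ is the one that appears in the chromatic number of random graphs \cite{Luc}. Existence theorems for $F$-free graphs stop at the constant $1$, where the set of colorings of a random graph shatters \cite{AC}. We can go further because the subgraphs we store are random samples from a graph of much larger degree. Some restriction on $K$ is to be expected: for $K=\Delta^{0.51}$, the conclusion of Theorem~\ref{theo:upper} would improve Kim's theorem.

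Two limitations remain. Our algorithm ends with an exhaustive search, which takes exponential time. Also, we do not know whether the constant $1$ in Corollary~\ref{corl:triangle} can be lowered to $1/2$.

\subsection{Proof strategy}

For the upper bound, consider a $d$-regular graph with small codegrees. We want to find many nearly disjoint independent sets, each containing an $\ell/d$ fraction of all vertices, inside a single random set $W$ of density about $e^{\ell/2}/d$. A greedy construction inside $W$ would need density $e^{\ell}/d$. Instead, we run the random greedy process on the whole graph, plant its output $I$ in $W$, and resample $I$ from its conditional distribution given $W\cup I$. Resampling of this kind underlies the spread lemma \cite{FKNP}, especially in its Bayesian form \cite{MNSZ} and its entropy form \cite{Tao}.

The main new step is a nearly optimal bound on the overlap of two resamples (Lemma~\ref{lemma:overlap}). This bound lets about $e^{\ell/2}$ colors share one stored subgraph. To prove it, we split the overlap into an uncrowded part and a crowded part. The first would reveal too much information about $I$. The second has a short description by a fingerprint, in the style of Kleitman and Winston \cite{KW}.

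For the lower bound, we give the players independent random graphs. Whenever the board makes some set of pairs unexpectedly likely to avoid one player's edges, we test that set, and the pairs exposed in this way are then exposed for all players. This adapts the density-restoring method of G\"o\"os, Pitassi, and Watson \cite{GPW} (see \cite{MYZ} for a version without gadgets) to sparse inputs. A Hellinger-type potential shows that a typical vertex lies in only $O(Kn/\Delta)$ exposed pairs. Consequently, the vertices of a color class can be named at a cost of about $\log K$ each, and they can be named \emph{before} most players reveal the pairs between them. A union bound over the names yields the constant $1/2$.

\subsubsection*{A road map}

Standard tools are listed in \S\ref{sec:prelim}. In \S\ref{sec:procedure} we give the algorithm and state the main lemma behind it. That lemma is proved in \S\ref{sec:coupling}, apart from two ingredients supplied in \S\ref{sec:greedy} and \S\ref{sec:overlap}. Theorems~\ref{theo:upper} and \ref{theo:lower} are proved in \S\ref{sec:upper} and \S\ref{sec:lower}, and the latter section can be read on its own. In \S\ref{sec:final} we deduce Theorem~\ref{theo:main} and Corollary~\ref{corl:triangle}.

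\section{Preliminaries}\label{sec:prelim}

A \emph{$p$-random subset} contains each element independently with probability $p$. We use three concentration inequalities.

\begin{theo}[Chernoff bound; see \cite{AS,McD}]
Let $X$ be a sum of independent random variables with values in $[0,m]$, and let $0<\delta\leq1$. If $\E X\leq\mu$, then $\P[X\geq(1+\delta)\mu]\leq e^{-\delta^2\mu/(3m)}$. If $\E X\geq\mu$, then $\P[X\leq(1-\delta)\mu]\leq e^{-\delta^2\mu/(2m)}$.
\end{theo}

\begin{theo}[McDiarmid \cite{McD}]
Let $X$ be a function of $h$ independent trials, and suppose that changing one trial changes $X$ by at most $m$. Then $\P[X\geq\E X+x]\leq e^{-2x^2/(hm^2)}$ for all $x>0$.
\end{theo}

\begin{theo}[Freedman \cite{Fre}]
Let $(X_i)$ be a martingale whose increments have absolute value at most $m$ and whose conditional variances always sum to at most $v$. Then, for all $x>0$,
\[
    \P\Big[\max_i|X_i-X_0|\geq x\Big]\,\leq\,2\exp\left(-\frac{x^2}{2v+2mx/3}\right).
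\]
\end{theo}

We also use Harris's inequality \cite[\S6]{AS}: for independent Bernoulli variables, the probability of an intersection of decreasing events is at least the product of their probabilities.

We write $\Ent$ for Shannon entropy and $\MI(X;Y)=\Ent(X)-\Ent(X\mid Y)$ for mutual information. The function $x\log(ey/x)$ is increasing for $0\leq x\leq y$, where we take its value at $x=0$ to be $0$.

\begin{prop}\label{prop:entropy}
Let $B\subseteq\Gamma$ be random finite sets, where $\Gamma$ is determined by a random variable $Y$. Then
\[
    \Ent(B\mid Y)\,\leq\,\E|B|\,\log\frac{e\,\E|\Gamma|}{\E|B|}.
\]
\end{prop}
\begin{proof}
Put $x_u\defeq\P[u\in B\mid Y]$. By subadditivity, $\Ent(B\mid Y)\leq\E\sum_{u\in\Gamma}x_u\log(e/x_u)$. Now apply Jensen's inequality to the concave function $x\log(e/x)$.
\end{proof}

\section{The Sampling Procedure}\label{sec:procedure}

In \S\S\ref{sec:procedure}--\ref{sec:upper}, we fix $0<\eps<1/100$ and assume that $n$ is sufficiently large in terms of $\eps$. For a positive integer $\ell$, define
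\begin{equation}\label{eq:params}
    M\defeq\lceil1/\eps\rceil,\qquad \Lambda\defeq\lceil\log^2n\rceil,\qquad j\defeq\lceil e^{\ell/2}\rceil,\qquad R\defeq j\Lambda^{M+4}.
\end{equation}
The following lemma says that one random sample can host $j$ color classes.

\begin{Lemma}\label{lemma:coupling}
Let $\ell\geq10$ and $d$ be integers and let $D$ be a real number such that
\begin{equation}\label{eq:room}
    e^\ell\Lambda^{M+4}\leq D^{1/200}\qquad\text{and}\qquad 2D\leq d\leq n.
\end{equation}
Let $G$ be a graph with at most $n$ vertices, maximum degree at most $d$, and all codegrees at most $d/D$. Then there are jointly distributed random sets $W$, $J_1$, \ldots, $J_j$ such that:
\begin{enumerate}[label={\normalfont(\roman*)}]
    \item $W$ is an $(R\ell/d)$-random subset of $V(G)$,
    \item $J_1$, \ldots, $J_j$ are independent sets of $G$ contained in $W$, and
    \item $\P[v\in J_1\cup\dots\cup J_j]\geq(1-2\eps)j\ell/d$ for every $v\in V(G)$.
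\end{enumerate}
\end{Lemma}

Given $\Delta$ and $K$ as in Theorem~\ref{theo:upper}, set
\[
    \ell\defeq\lfloor2(1-\eps)\log K\rfloor,\quad r\defeq\lceil\sqrt\Delta\,\rceil,\quad d_0\defeq\lceil(1+\eps)\Delta/r\rceil,\quad d_{i+1}\defeq\lfloor(1-\eps+6\eps^2)d_i\rfloor.
\]
Let $i^\star$ be the least index with $d_{i^\star}<d_0/\Lambda$, so that $i^\star=O(\eps^{-1}\log\Lambda)$. Put $m_i\defeq\lfloor\eps d_i/(j\ell)\rfloor$. To \emph{split} a set into parts is to send each element to a uniformly random part, independently.

\medskip
\begin{mdframed}
\textit{The Sampling Procedure}
\begin{enumerate}[label={\normalfont(S\arabic*)}]
    \item\label{S1} Split $[n]$ into $r$ \emph{blocks}.
    \item\label{S2} For each block and each $0\leq i<i^\star$, draw $m_i$ independent $(R\ell/d_i)$-random subsets of the block. Give each of them its own palette of $j$ colors.
    \item\label{S3} Split each block into $\lfloor d_0/\Lambda^2\rfloor$ sets. Independently, split $[n]$ into $\lfloor\Delta/\Lambda^2\rfloor$ sets. Give each of these sets its own palette of $4\Lambda$ colors.
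    \item Call the sets from \ref{S2} and \ref{S3} \emph{samples}. Read the stream, and store every edge whose ends lie in a common sample.
    \item\label{S5} Search for a proper coloring of the stored graph in which each vertex takes a color from the palette of some sample containing it.
\end{enumerate}
\end{mdframed}
\medskip

The palettes are pairwise disjoint, so any coloring found in \ref{S5} is proper on the whole input graph. We show in \S\ref{sec:upper} that such a coloring is likely to exist.

\section{Proof of Lemma \ref{lemma:coupling}}\label{sec:coupling}

Put $\rho\defeq\ell/d$, $p\defeq R\rho$, and $\zeta\defeq D^{-1/4}$. By \eqref{eq:params} and \eqref{eq:room}, $D$ is large and
\begin{equation}\label{eq:basic}
    e^{\ell/2}\Lambda^3\leq R\leq D^{1/200},\qquad \ell\leq\sqrt\Lambda,\qquad \zeta\leq\Lambda^{-M-1}.
\end{equation}

We first work in a regular graph. Let $G^\ast$ be a $d$-regular graph on $\nu$ vertices with codegrees at most $d/D$, where $d^2\leq\nu\leq n^5$ and $d$ divides $\nu$. Define
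\[
    t\defeq\rho\nu,\qquad b\defeq\lceil D^{1/3}\rceil,\qquad Z\defeq\{0,1/b,2/b,\dots,1\}.
\]
Neighborhoods in the next two lemmas are taken in $G^\ast$, and $0^0=1$.

\begin{Lemma}\label{lemma:greedy}
There is a random independent set $I$ of size $t$ in $G^\ast$ such that:
\begin{enumerate}[label={\normalfont(G\arabic*)}]
    \item\label{G1} $\Ent(I)\geq t\log(e\nu/t)-t\ell/2-\zeta t$,
    \item\label{G2} $\P[v\in I]\leq(1+\zeta)\rho$ for every vertex $v$,
    \item\label{G3} in every outcome, $|N(u)\cap I|\leq\Lambda$ for every vertex $u$, and
    \item\label{G4} in every outcome, for every vertex $v$ and every $z\in Z$,
    \[
        \sum_{u\in N(v)}z^{|(N(u)\cap I)\setminus\{v\}|}\,=\,(1\pm\zeta)\,d\,e^{-(1-z)\ell}.
    \]
\end{enumerate}
\end{Lemma}

\begin{Lemma}\label{lemma:overlap}
Let $I$ be as in Lemma~\ref{lemma:greedy}, let $W$ be an independent $p$-random subset of $V(G^\ast)$, and let $W^+\defeq W\cup I$. Sample $I'$, using fresh randomness, from the conditional distribution of $I$ given $W^+$. Then $\E|I\cap I'|\leq\Lambda^3t/R$.
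\end{Lemma}

These lemmas are proved in \S\ref{sec:greedy} and \S\ref{sec:overlap}. They imply that Lemma~\ref{lemma:coupling} holds for almost all vertices. Below, $U$ always denotes $J_1\cup\dots\cup J_j$, and $x_+\defeq\max\{x,0\}$.

\begin{Lemma}\label{lemma:average}
Every graph $G$ as in Lemma~\ref{lemma:coupling} admits random sets satisfying {\normalfont(i)} and {\normalfont(ii)} such that $\P[v\in J_i]\leq2\rho$ for all $v$ and $i$, and
\[
    \sum_{v\in V(G)}\big(j\rho-\P[v\in U]\big)_+\,\leq\,2\Lambda^{-M-1}\,j\rho\,|V(G)|.
\]
\end{Lemma}
\begin{proof}
We may assume that $G$ has a vertex. Take $d$ disjoint copies of the incidence graph of a projective plane whose order is a prime between $d$ and $2d$. The result is a regular bipartite graph with codegrees at most $1$, on a vertex set $X$ with $d^2\leq|X|\leq14d^3$. By K\H{o}nig's theorem, it has an $h$-regular spanning subgraph $H_h$ for each $0\leq h\leq d$.

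Form $G^\ast$ on $V(G)\times X$ by placing a copy of $G$ on each set $V(G)\times\{x\}$ and a copy of $H_{d-\deg(v)}$ on each set $\{v\}\times X$. Then $G^\ast$ is $d$-regular, and its codegrees are at most $\max\{2,d/D\}=d/D$. Its order $\nu$ is divisible by $d$ and lies between $d^2$ and $n^5$.

Take $I$ and $W$ as in Lemma~\ref{lemma:overlap}. Given $W^+$, draw $j$ independent samples $I_1$, \ldots, $I_j$ from the conditional distribution of $I$, and let $J_i\defeq I_i\setminus I$. Since $I_i\subseteq W^+$, we have $J_i\subseteq W$. Each $I_i$ is distributed as $I$, so $\P[v\in J_i]\leq2\rho$ by \ref{G2}. Any two of $I$, $I_1$, \ldots, $I_j$ are jointly distributed as $(I,I')$. Hence Bonferroni's inequality gives
\[
    \P[v\in U]\,\geq\,j\,\P[v\in I]-\left(j+\binom j2\right)\P[v\in I\cap I']\,\geq\,j\,\P[v\in I]-j^2\,\P[v\in I\cap I'].
\]
The numbers $\P[v\in I]$ have average $\rho$, so \ref{G2} implies that $\sum_v(\rho-\P[v\in I])_+\leq\zeta t$. By Lemma~\ref{lemma:overlap} and \eqref{eq:basic},
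\[
    \sum_{v\in V(G^\ast)}\big(j\rho-\P[v\in U]\big)_+\,\leq\,jt\left(\zeta+\frac{j\Lambda^3}{R}\right)\,\leq\,2\Lambda^{-M-1}j\rho\,\nu.
\]
Now restrict all the sets to the copy $V(G)\times\{x\}$ that contributes least to this sum.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:coupling}]
The vectors $(\P[v\in U])_{v\in V(G)}$ arising from distributions that satisfy (i) and (ii) form a compact convex set. By the minimax theorem, it suffices to treat an arbitrary choice of weights $y_v\geq0$ with $\sum_vy_v=1$, and to find such a distribution with $\sum_vy_v\P[v\in U]\geq(1-2\eps)j\rho$.

For $y_v>0$, call $\lfloor\log_\Lambda y_v\rfloor$ the \emph{level} of $v$. The levels in some residue class modulo $M$ carry total weight at most $\eps$. Set aside the vertices on these levels and the vertices of weight $0$. The remaining levels form runs of $M-1$ consecutive integers, and we call the set of vertices in one run a \emph{window}. Weights in one window differ by a factor of at most $\Lambda^M$. Weights in different windows differ by a factor of at least $\Lambda$.

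Apply Lemma~\ref{lemma:average} independently to the subgraph induced by each window, and take the unions of the corresponding sets. Add each vertex that was set aside to $W$ independently with probability $p$. At this point (i) holds, and
\[
    \sum_vy_v\P[v\in U]\,\geq\,(1-\eps-2/\Lambda)\,j\rho.
\]
To obtain (ii), delete from each $J_i$ every vertex that has a neighbor in $J_i$ belonging to a heavier window. If $u$ and $v$ lie in different windows, then $\P[u,v\in J_i]\leq4\rho^2$. The deletions therefore lower the weighted sum by at most
\[
    4j\rho^2\sum_u d\cdot\frac{y_u}{\Lambda}\,=\,\frac{4\ell}{\Lambda}\,j\rho.
\]
Since $(2+4\ell)/\Lambda\leq\eps$, the proof is complete.
\end{proof}

\section{Proof of Lemma \ref{lemma:greedy}}\label{sec:greedy}

We analyze the random greedy process by the usual martingale method (cf.~\cite{BB}). Let $\theta\defeq d/\nu$, so that $\theta t=\ell$ and $\theta\leq1/D$. Start with $I_0\defeq\0$. Given $I_i$, let $F_i$ be the set of vertices outside $I_i$ with no neighbor in $I_i$. Pick $x_{i+1}\in F_i$ uniformly at random and set $I_{i+1}\defeq I_i\cup\{x_{i+1}\}$. For a vertex $v$ and $z\in Z$, define
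\[
    Y_{v,z}(i)\defeq\sum_{u\in N(v)}z^{|(N(u)\cap I_i)\setminus\{v\}|},\qquad y_z(i)\defeq d\big(1-(1-z)\theta\big)^i,\qquad \xi_i\defeq D^{-2/5}e^{8\theta i}.
\]
For $i\leq t$, we have $\xi_i\leq D^{-1/3}$ and $y_z(i)\geq de^{-\ell}/2$. In particular, $\Lambda\leq\xi_iy_z(i)/100$.

Call the time $i$ \emph{good} if $Y_{v,z}(i)=(1\pm\xi_i)y_z(i)$ for all $v$ and $z$, and $|N(u)\cap I_i|\leq\Lambda$ for all $u$. We stop the process at time $t$ or at the first time that is not good, whichever comes first.

Suppose that $i<t$ is good. If $u\in I_i$, then $N(u)\cap F_i=\0$. If $u\notin I_i$, then
\[
    |N(u)\cap F_i|\,=\,Y_{u,0}(i)-|N(u)\cap I_i|\,=\,(1\pm1.1\xi_i)\,y_0(i).
\]
Summing over $u$, and using $i/\nu\leq\ell/d\leq\xi_0/100$, we get
\begin{equation}\label{eq:F}
    |F_i|\,=\,(1\pm1.2\xi_i)\,\nu(1-\theta)^i.
\end{equation}
Hence, conditionally on the first $i$ steps, every $u\notin I_i$ and every $v$ satisfy
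\begin{equation}\label{eq:hit}
    \P\big[x_{i+1}\in N(u)\setminus\{v\}\big]\,=\,(1\pm3\xi_i)\,\theta.
\end{equation}

\begin{claim}\label{claim:good}
With probability at least $1-1/\nu$, all the times $0$, \ldots, $t$ are good.
\end{claim}
\begin{proof}
Fix $v$ and $z$, and let $i<t$ be good. The decrease $Y_{v,z}(i)-Y_{v,z}(i+1)$ equals
\[
    (1-z)\sum_{u\in N(v)}z^{|(N(u)\cap I_i)\setminus\{v\}|}\,\mathbf 1\big[x_{i+1}\in N(u)\setminus\{v\}\big].
\]
By the codegree assumption, it lies in $[0,d/D]$. At most $\Lambda$ terms have $u\in I_i$, so by \eqref{eq:hit} its conditional mean is $(1\pm5\xi_i)(1-z)\theta y_z(i)$.

It follows that the ratio $Y_{v,z}(i)/y_z(i)$ has conditional drift at most $7\theta\xi_i$ in absolute value. The total drift before time $i$ is thus at most $\xi_i-\xi_0$. The martingale part of the ratio has increments bounded by $m\defeq2e^\ell/D$, each with conditional variance at most $2\theta m$. These variances sum to at most $2\ell m$. By Freedman's inequality, the martingale part ever moves by $\xi_0$ with probability at most
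\[
    2\exp\left(-\frac{\xi_0^2}{5\ell m}\right)\,=\,2\exp\left(-\frac{D^{1/5}}{10\ell e^\ell}\right)\,\leq\,e^{-\Lambda}.
\]
By \eqref{eq:hit}, the final value of $|N(u)\cap I_i|$ is stochastically dominated by $\mathrm{Bin}(t,2\theta)$. It therefore exceeds $\Lambda$ with probability at most $(2e\ell/\Lambda)^\Lambda\leq e^{-\Lambda}$. A union bound over $\nu(b+2)$ events finishes the proof, since $\nu\leq n^5$ and $\Lambda\geq\log^2n$.
\end{proof}

Let $I$ be $I_t$ conditioned on the event in Claim~\ref{claim:good}. Then \ref{G3} holds, and so does \ref{G4}, because $y_z(t)=(1\pm2\ell\theta)de^{-(1-z)\ell}$.

By \eqref{eq:F}, each possible value of $I$ has probability at most
\[
    2\,t!\,\prod_{i<t}\frac{1}{(1-1.2\xi_t)\,\nu(1-\theta)^i}\,\leq\,2et\left(\frac{t}{e\nu}\right)^t\exp\left(\frac{t\ell}{2}+t\ell\theta+2t\xi_t\right).
\]
Since $t\geq D$, this gives \ref{G1}.

Finally, fix a vertex $v$. By \eqref{eq:hit}, the probability that the times $0$, \ldots, $i$ are good and $v\in F_i$ is at most $(1-\theta+3\xi_t\theta)^i$. By \eqref{eq:F}, the probability that these times are good and $x_{i+1}=v$ is then at most $(1+2\xi_t)e^{4\ell\xi_t}/\nu$. Summing over $i<t$ and dividing by $1-1/\nu$ yields \ref{G2}. \qed

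\section{Proof of Lemma \ref{lemma:overlap}}\label{sec:overlap}

Write $\deg_I(u)\defeq|N(u)\cap I|$. For distinct $v$, $v'\in I$ and $z\in Z\setminus\{0\}$, define
\[
    \kappa_z(v,v')\defeq\frac{e^{(1-z)\ell}}{d}\sum_{u\in N(v)\cap N(v')}z^{\deg_I(u)},\qquad \kappa(v,v')\defeq\frac1b\sum_{z\in Z\setminus\{0\}}\kappa_z(v,v').
\]
The symmetric function $\kappa$ is determined by $I$. The codegree assumption, \ref{G3}, and \ref{G4} give
\begin{equation}\label{eq:kappa}
    \kappa(v,v')\leq\frac{e^\ell}{D}\qquad\text{and}\qquad\sum_{v'\in I\setminus\{v\}}\kappa(v,v')\leq2\Lambda.
\end{equation}
Let $A\defeq I\cap I'$. Call $v\in A$ \emph{crowded} if $\sum_{v'\in A\setminus\{v\}}\kappa(v,v')>1/\ell$. Let $A_1$ be the set of crowded vertices, let $A_0\defeq A\setminus A_1$, and put
\[
    a\defeq\E|A|,\qquad a_0\defeq\E|A_0|,\qquad a_1\defeq\E|A_1|.
\]
We bound $\MI(I;A)$ from both sides. The upper bound uses only the way $I'$ was sampled.

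\begin{Lemma}\label{lemma:MIupper}
$\MI(I;A)\leq\Ent(A\mid I)+a\log(1/p)$.
\end{Lemma}
\begin{proof}
Given $I$, the set $W^+$ is distributed as a $p$-random set conditioned to contain $I$. Its relative entropy with respect to an unconditioned $p$-random set is $t\log(1/p)$. Mutual information is at most the average relative entropy with respect to any fixed distribution, so $\MI(I;W^+)\leq t\log(1/p)$. Hence
\[
    \Ent(I'\mid I,W)\,=\,\Ent(I\mid W^+)\,\geq\,\Ent(I)-t\log(1/p).
\]
Given $I$ alone, $W$ is $p$-random. Given $I$ and $I'$, it must contain $I'\setminus I$, which a $p$-random set does with probability $p^{|I'\setminus I|}$. Thus $\MI(I';W\mid I)\geq(t-a)\log(1/p)$. Adding the two inequalities,
\[
    \Ent(I'\mid I)\,\geq\,\Ent(I)-a\log(1/p).
\]
On the other hand, $\Ent(I'\mid I)\leq\Ent(A\mid I)+\Ent(I'\mid A)$. Finally, $\Ent(I'\mid A)=\Ent(I\mid A)$, because $(I,I')$ and $(I',I)$ have the same distribution.
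\end{proof}

The lower bound shows that each uncrowded vertex carries about $\ell/2$ extra units of information.

\begin{Lemma}\label{lemma:MIlower}
$\displaystyle\MI(I;A)\geq a\log\frac\nu t-\frac{a\ell}{2}+\left(1-\frac at\right)\left(\frac\ell2-1\right)a_0-3\ell\zeta t$.
\end{Lemma}
\begin{proof}
If $a=t$, this follows from \ref{G1}, so assume $a<t$. Split $I\setminus A$ at random into sets $B_1$, \ldots, $B_b$. Then
\[
    \Ent(B_1,\dots,B_b\mid A)\,=\,\Ent(I\mid A)+(t-a)\log b.
\]
Let $\Gamma_i$ be the set of vertices with no neighbor in $A\cup B_1\cup\dots\cup B_{i-1}$. Since $I$ is independent, $B_i\subseteq\Gamma_i$. Also, $\E|B_i|=(t-a)/b$. The chain rule and Proposition~\ref{prop:entropy} now give
\begin{equation}\label{eq:chain}
    \Ent(I\mid A)\,\leq\,(t-a)\left(\log\frac{e\nu}{t-a}+\frac1b\sum_{i=1}^b\log\frac{\E|\Gamma_i|}{\nu}\right).
\end{equation}

Fix $i$ and let $z\defeq1-(i-1)/b$. Give each vertex $u$ the weight $z^{\deg_I(u)}$. Conditionally on $I$ and $A$, the expectation of $|\Gamma_i|$ is the total weight of the vertices with no neighbor in $A$. Summing \ref{G4} over $v$ shows that the weight of all vertices is at most $(1+\zeta)\nu e^{-(1-z)\ell}$. For $v\in A$, \ref{G4} also shows that $N(v)$ has weight at least $(1-\zeta)zde^{-(1-z)\ell}$. So the vertices whose only neighbor in $A$ is $v$ have weight at least
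\[
    d\,e^{-(1-z)\ell}\Big((1-\zeta)z-\sum_{v'\in A\setminus\{v\}}\kappa_z(v,v')\Big).
\]
These sets of vertices are disjoint for different $v$. We subtract their weights for $v\in A_0$, take expectations, and use $\log x\leq x-1$ to obtain
\[
    \log\frac{\E|\Gamma_i|}{\nu}\,\leq\,-(1-z)\ell+\zeta-\frac d\nu\,\E\sum_{v\in A_0}\Big((1-\zeta)z-\sum_{v'\in A\setminus\{v\}}\kappa_z(v,v')\Big).
\]
As $i$ varies, $z$ runs through $Z\setminus\{0\}$ and has average $1/2+1/(2b)$. Since $d/\nu=\ell/t$ and the vertices of $A_0$ are not crowded,
\[
    \frac1b\sum_{i=1}^b\log\frac{\E|\Gamma_i|}{\nu}\,\leq\,-\frac\ell2-\frac{a_0}{t}\left(\frac\ell2-1\right)+2\ell\zeta.
\]
Substitute this into \eqref{eq:chain} and subtract the result from \ref{G1}. The lemma follows, because
\[
    t\log\frac{e\nu}{t}-(t-a)\log\frac{e\nu}{t-a}\,=\,\int_{t-a}^t\log\frac\nu x\,dx\,\geq\,a\log\frac\nu t.\qedhere
\]
\end{proof}

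Next we show that the crowded vertices are cheap to describe once $I$ is known.

\begin{Lemma}\label{lemma:finger}
$\Ent(A\mid I)\leq a_0\log(t/a)+a\log(8e^2\ell\Lambda)+\zeta t$.
\end{Lemma}
\begin{proof}
Let $\sigma\defeq D^{-1/2}$. For $S\subseteq I$, define
\[
    \Gamma(S)\defeq\Big\{v\in I\,:\,\sum_{v'\in S\setminus\{v\}}\kappa(v,v')\geq\frac{\sigma}{2\ell}\Big\}.
\]
Fix $I$ and $A$, and let $S$ be a $\sigma$-random subset of $A$. By \eqref{eq:kappa} and the Chernoff bound, a crowded vertex lies outside $\Gamma(S)$ with probability at most $\exp(-\sigma D/(8\ell e^\ell))\leq e^{-\Lambda}$. By Markov's inequality, $|S|\leq2\sigma|A|$ with probability at least $1/2$. We may therefore choose $S\subseteq A$, as a function of $I$ and $A$, so that $|S|\leq2\sigma|A|$ and $A_1\subseteq\Gamma(S)$. By \eqref{eq:kappa},
\[
    |\Gamma(S)|\,\leq\,\frac{2\ell}{\sigma}\cdot2\Lambda|S|\,\leq\,8\ell\Lambda|A|.
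\]
Three applications of Proposition~\ref{prop:entropy} give
\begin{align*}
    \Ent(S\mid I)&\leq2\sigma t\log\frac{e}{2\sigma}\leq\zeta t,\\
    \Ent(A_1\mid I,S)&\leq a_1\log\frac{8e\ell\Lambda a}{a_1}\leq a\log(8e\ell\Lambda),\\
    \Ent(A_0\mid I)&\leq a_0\log\frac{et}{a_0}\leq a_0\log\frac ta+a.
\end{align*}
The sum of the left-hand sides is at least $\Ent(A\mid I)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:overlap}]
Suppose that $a>\Lambda^3t/R$. Then $4\ell\zeta t\leq a$ by \eqref{eq:basic}. Since $p\nu/t=R$, Lemmas~\ref{lemma:MIupper} and \ref{lemma:MIlower} give
\begin{equation}\label{eq:compare}
    a\left(\log R-\frac\ell2\right)+\left(1-\frac at\right)\left(\frac\ell2-1\right)a_0\,\leq\,\Ent(A\mid I)+3\ell\zeta t.
\end{equation}
Recall that $\log R-\ell/2\geq3\log\Lambda$. We first drop the second term on the left and use the crude bound $\Ent(A\mid I)\leq a\log(et/a)$. This yields $a/t\leq e^2/\Lambda^3\leq1/\ell$, and so $(1-a/t)(\ell/2-1)\geq\ell/2-2$. Returning to \eqref{eq:compare} and applying Lemma~\ref{lemma:finger}, we get
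\[
    a_0\log\frac{Ra}{t}+a_1\left(\log R-\frac\ell2\right)\,\leq\,a\log(8e^5\ell\Lambda).
\]
The left side is at least $3a\log\Lambda$. This is impossible, as $\ell\leq\sqrt\Lambda$ and $\Lambda$ is large.
\end{proof}

\section{Proof of Theorem \ref{theo:upper}}\label{sec:upper}

We use the notation of \S\ref{sec:procedure}. It suffices to prove the theorem with $O(\eps)$ in place of $\eps$. Choose $C$ so large that $K^\eps\geq\Lambda^{2M+12}$. In this section, \emph{with high probability} means with probability $1-n^{-\omega(1)}$. We only take union bounds over polynomially many such events.

\subsubsection*{Colors}
Step \ref{S3} uses $O(\Delta/\Lambda)=o(\Delta/\log K)$ colors. Step \ref{S2} uses
\[
    rj\sum_{i<i^\star}m_i\,\leq\,\frac{r\eps}{\ell}\sum_{i<i^\star}d_i\,\leq\,\frac{rd_0}{(1-6\eps)\ell}\,=\,\left(\frac12+O(\eps)\right)\frac{\Delta}{\log K}.
\]

\subsubsection*{Memory}
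With high probability, each block induces maximum degree at most $d_0$. Given this, a vertex in a sample has on average at most $R\ell\Lambda$ neighbors in that sample. So, with high probability, every sample induces maximum degree at most $2R\ell\Lambda$. A vertex lies on average in at most $2+\eps i^\star\Lambda^{M+4}$ samples, and hence with high probability in at most $\Lambda^{M+5}$. The samples and the stored edges therefore occupy
\[
    O\big(n\cdot\Lambda^{M+5}\cdot R\ell\Lambda\cdot\log n\big)\,=\,O\big(ne^{\ell/2}\Lambda^{2M+11}\big)\,=\,o(nK)
\]
bits. The search in \ref{S5} needs $O(n\log n)$ more. If the memory limit is ever reached, the algorithm gives up.

\subsubsection*{Reducing the codegrees}
Let $\eta\defeq\Delta^{-1/(4s)}$ and $D\defeq1/(2\eta\Lambda)$. Call two vertices \emph{partners} if their codegree exceeds $\eta\Delta$. As in \cite{ABD}, such pairs are controlled by the K\H{o}v\'ari--S\'os--Tur\'an count \cite{KST}. Each $s$-subset of a neighborhood has fewer than $s$ common neighbors, so a vertex has at most
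\[
    s\binom\Delta s\Big/\binom{\lceil\eta\Delta\rceil}{s}\,\leq\,s(2/\eta)^s\,=\,s2^s\Delta^{1/4}
\]
partners. Reveal the blocks of the vertices $1$, \ldots, $n$ in order, and \emph{discard} a vertex if it shares its block with an earlier partner. Whatever has happened before, a vertex is discarded with probability at most $s2^s\Delta^{-1/4}$. By the Chernoff bound, the following hold with high probability:
\begin{itemize}
    \item each vertex has at most $\Delta/\Lambda$ discarded neighbors, and
    \item the non-discarded vertices of each block induce a graph with maximum degree at most $d_0$ and codegrees at most $2\eta\Delta/r\leq d_0/(D\Lambda)$.
\end{itemize}
Fix blocks with these properties. For $i<i^\star$, we have $d_i\geq d_0/\Lambda\geq2D$, and the codegrees above are at most $d_i/D$. Moreover, $D\geq\Delta^{1/(5s)}$, so $e^\ell\Lambda^{M+4}\leq K^2\leq D^{1/200}$. Thus \eqref{eq:room} holds with $d=d_i$.

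\subsubsection*{Coloring a block}
We color the non-discarded vertices of a block in rounds $i=0$, \ldots, $i^\star-1$. Suppose that before round $i$ the uncolored ones induce a graph $G_i$ of maximum degree at most $d_i$. Take $m_i$ independent copies of the random sets given by Lemma~\ref{lemma:coupling} for $G_i$ with $d=d_i$. Extend each copy of $W$ to the rest of the block by independent coin flips. Conditionally on the earlier rounds, the resulting sets have exactly the distribution of the samples with index $i$ in \ref{S2}, so we may identify them with those samples. Color the sets $J_1$, \ldots, $J_j$ of each copy with the $j$ colors of its sample. A vertex that is offered several colors takes any one of them.

A vertex of $G_i$ stays uncolored with probability at most
\[
    \exp\big(-(1-2\eps)m_ij\ell/d_i\big)\,\leq\,\exp(-\eps+3\eps^2)\,\leq\,1-\eps+4\eps^2.
\]
Fix $v\in V(G_i)$. Let $X$ be the number of neighbors of $v$ in $G_i$ that stay uncolored when we ignore every copy with $|W\cap N_{G_i}(v)|>2R\ell$. With high probability no copy is ignored, so $\E X\leq(1-\eps+4\eps^2)d_i+1$. Changing one copy changes $X$ by at most $2R\ell$. Since $m_i\leq d_i$ and $d_i\geq D$, McDiarmid's inequality gives
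\[
    \P\big[X>(1-\eps+5\eps^2)d_i\big]\,\leq\,\exp\left(-\frac{\eps^4d_i}{4R^2\ell^2}\right)\,=\,n^{-\omega(1)}.
\]
Hence $G_{i+1}$ has maximum degree at most $d_{i+1}$ with high probability.

\subsubsection*{Finishing the coloring}
In each block, the graph $G_{i^\star}$ has maximum degree at most $d_0/\Lambda$. The discarded vertices induce a graph of maximum degree at most $\Delta/\Lambda$. These graphs are independent of the choices in \ref{S3}. We use the split of each block for the former and the split of $[n]$ for the latter. The expected degrees inside the parts are at most $2\Lambda$, so with high probability all these degrees are at most $3\Lambda$. Each part can then be colored greedily from its palette. Thus the search in \ref{S5} succeeds with high probability. \qed

\section{Proof of Theorem \ref{theo:lower}}\label{sec:lower}

The notation of this section is independent of \S\S\ref{sec:procedure}--\ref{sec:upper}. We may assume that $\eps<1/2$ and $q=\lfloor(1/2-\eps)\Delta/\log K\rfloor\geq1$. Put
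\[
    \delta\defeq\frac{\eps}{10},\qquad k\defeq\left\lceil\frac1\delta\right\rceil,\qquad \lambda\defeq\frac{(1-\delta)\Delta}{kn},\qquad t\defeq\left\lceil\frac{(1-\delta)n}{q}\right\rceil\,\geq\,\frac n\Delta.
\]
A \emph{pair} is a $2$-element subset of $[n]$. Give the players independent $(1-e^{-\lambda})$-random sets of pairs $X_1$, \ldots, $X_k$, and let $G$ be the graph with edge set $X_1\cup\dots\cup X_k$. For now, we allow the sets $X_i$ to overlap and $G$ to have short cycles.

\begin{Lemma}\label{lemma:random}
A deterministic protocol that writes at most $nK$ bits outputs a proper $q$-coloring of $G$ with probability at most $2e^{-t}$.
\end{Lemma}

To prove this, we make the players write extra information. Everything a player writes will depend only on that player's input and on the board. Consequently, the sets $X_i$ stay independent conditionally on the board, and the conditional distribution of $X_i$ changes only when player $i$ writes.

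For each player $i$, we maintain a set $Q_i$ of pairs, initially empty, such that $X_i\cap Q_i$ is known from the board. Let $Q\defeq Q_1\cup\dots\cup Q_k$. Call player $i$ \emph{spread} if every set $E$ of pairs disjoint from $Q_i$ satisfies
\begin{equation}\label{eq:spread}
    \P[X_i\cap E=\0\mid\text{the board}]\,\leq\,e^{-(1-\delta)\lambda|E|}.
\end{equation}
At the start, all players are spread. To \emph{query} $E$ from player $i$ is to have that player write $X_i\cap E$, and then to add $E$ to $Q_i$. Let $B\defeq4/\delta$. All choices below are made by a fixed rule.

\medskip
\begin{mdframed}
\textit{The Exposure Procedure}

\smallskip
\noindent To \emph{repair} player $i$, repeat the following until $i$ is spread. Choose a set $E$ violating \eqref{eq:spread}.
\begin{enumerate}[label={\normalfont(R\arabic*)}]
    \item\label{R1} If $\lambda|E|\leq B$, query $E$ from $i$.
    \item\label{R2} If $\lambda|E|>B$, player $i$ writes whether $X_i\cap E=\0$. If so, add $E$ to $Q_i$.
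\end{enumerate}
After each bit of the original protocol, repair the player who wrote it. Then, as long as some player $i$ has $Q_i\neq Q$, query $Q\setminus Q_i$ from $i$ and repair $i$. We call these last queries \emph{forced}.
\end{mdframed}
\medskip

The procedure terminates, since each step enlarges some $Q_i$ or rules out a possible value of some $X_i$. Three properties follow directly from its description.
\begin{itemize}
    \item While player $i$ is being repaired, $Q_i=Q$.
    \item A forced query is always addressed to a spread player.
    \item After a pair enters $Q$, it appears in forced queries to exactly $k-1$ players.
\end{itemize}

\begin{claim}\label{claim:Q}
Let $\alpha\defeq\delta^2e^{-2B}/8$. With probability at least $1-e^{-n}$, the final set $Q$ has size at most $nK/(\alpha\lambda)$.
\end{claim}
\begin{proof}
Draw a set from the original distribution of $X_i$, conditioned only on the known intersection with $Q_i$. Let $\omega_i\in(0,1]$ be the probability that this set is consistent with everything player $i$ has written. If $\beta$ bits of the original protocol have been written, put
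\[
    \Psi\defeq2^{-\beta/2}\,e^{\alpha\lambda|Q|}\prod_{i=1}^k\omega_i^{-1/2}.
\]
We check that $\Psi$ is a supermartingale. In each case, $i$ is the player who writes, and $\pi(o)$ is the conditional probability of the answer $o$.

\emph{A bit of the original protocol.} Here $\omega_i$ is multiplied by $\pi(o)$, and $\sum_o\sqrt{\pi(o)}\leq\sqrt2$.

\emph{A forced query of $E$.} Let $\pi_0$ be the original distribution of $X_i\cap E$. The set $Q$ does not change, $\omega_i$ is multiplied by $\pi(o)/\pi_0(o)$, and $\sum_o\sqrt{\pi(o)\pi_0(o)}\leq1$.

In the other two cases, write $x\defeq\lambda|E|$ and $w_0\defeq e^{-x}$. Let $w>e^{-(1-\delta)x}$ be the conditional probability that $X_i\cap E=\0$.

\emph{Step \ref{R1}.} We have $w-w_0\geq e^{-B}\delta x$ and $1-w_0\leq x$. By the Cauchy--Schwarz inequality,
\begin{align*}
    \sum_o\sqrt{\pi(o)\pi_0(o)}\,&\leq\,\sqrt{ww_0}+\sqrt{(1-w)(1-w_0)}\\
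    &\leq\,1-\frac12\big(\sqrt{1-w_0}-\sqrt{1-w}\big)^2\,\leq\,1-\frac{(w-w_0)^2}{8(1-w_0)}\,\leq\,1-\alpha x.
\end{align*}
This makes up for the factor $e^{\alpha x}$ caused by the growth of $Q$.

\emph{Step \ref{R2}.} If $X_i\cap E=\0$, then $\omega_i$ is multiplied by $w/w_0\geq e^{\delta x}$. So $\Psi$ is multiplied by at most $e^{(\alpha-\delta/2)x}\leq e^{-\delta B/4}<1/2$. Otherwise, $\Psi$ is multiplied by $(1-w)^{-1/2}$. The expected factor is at most $w/2+\sqrt{1-w}\leq1$.

Thus $\E\Psi\leq1$ at the end, while $\Psi\geq2^{-nK/2}e^{\alpha\lambda|Q|}$. For $K\geq2$, the claim follows from Markov's inequality.
\end{proof}

Let $L\defeq\lceil2K/(\alpha\delta\lambda)\rceil$. If the bound in Claim~\ref{claim:Q} holds, then at most $\delta n$ vertices lie in more than $L$ pairs of $Q$. In that case, some color class of the output contains a set $T$ of $t$ vertices, each lying in at most $L$ pairs of $Q$. We choose such a $T$ as a function of the board. Then each player in turn writes which pairs of $\binom T2\setminus Q$ belong to that player's set. We count these as forced queries too, but leave $Q$ unchanged. They are again addressed to spread players. If the bound in Claim~\ref{claim:Q} fails, $T$ is undefined.

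Order the pairs of $Q$ by the time they entered $Q$, breaking ties by a fixed rule. Let $\sigma\defeq\lceil4/\delta\rceil$. A \emph{code} is a pair $(S,Z)$ with
\[
    S\subseteq[n],\quad|S|\leq\sigma,\qquad Z\subseteq S\times[L],\quad|Z|\leq t.
\]
A code \emph{marks} vertices as the procedure runs. The vertices of $S$ are marked from the start. For each $(u,h)\in Z$, when the $h$th pair containing $u$ enters $Q$, its other end is marked. Finally, all vertices of $T$ are marked when $T$ is chosen.

The \emph{score} of a code starts at $1$. At each forced query of a set $E$ from a player $i$, let $E'\subseteq E$ consist of the pairs with both ends already marked, and multiply the score by
\[
    e^{(1-\delta)\lambda|E'|}\,\mathbf 1[X_i\cap E'=\0].
\]
The set $E'$ is determined before the answer is written. By \eqref{eq:spread}, the score of each fixed code is therefore a nonnegative supermartingale.

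\begin{claim}\label{claim:code}
If $T$ is defined and independent in $G$, then some code has final score at least $K^{(1+\eps)t}$.
\end{claim}
\begin{proof}
Fix the whole run. Let $S$ consist of $\sigma$ independent, uniformly random elements of $T$. For $v\in T\setminus S$, let $e_v$ be the first pair of $Q$ joining $v$ to $S$, if there is one. Call a pair of $Q\cap\binom T2$ containing $v$ \emph{early for $v$} if it precedes $e_v$, or if $e_v$ does not exist.

The $h$th pair of $Q\cap\binom T2$ containing $v$ can be early for $v$ only if $S$ misses the other ends of the first $h$ such pairs. So the expected number of pairs that are early for $v$ is at most $\sum_{h=1}^t(1-h/t)^\sigma\leq t/\sigma$. Fix $S$ so that at most $t^2/\sigma$ pairs are early for some vertex.

Whenever $e_v$ exists and is the $h$th pair of $Q$ containing $u\in S$, put $(u,h)$ into $Z$. Here $h\leq L$, since $u\in T$. The code $(S,Z)$ marks only vertices of $T$. As $T$ is independent, its score never drops to $0$.

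A pair of $Q\cap\binom T2$ that is not early has both ends marked from the moment it enters $Q$. A pair of $\binom T2\setminus Q$ has both ends marked before the final queries. Each such pair contributes to the score at least $k-1$ times. The logarithm of the final score is thus at least
\[
    (1-\delta)\lambda(k-1)\left(\binom t2-\frac{t^2}{\sigma}\right)\,\geq\,(1-\delta)^4\,\frac{\Delta t^2}{2n}\,\geq\,(1-\delta)^5\,\frac{\Delta t}{2q}\,\geq\,(1+\eps)\,t\log K.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:random}]
Since $t\geq n/\Delta$, we have $\sigma L\leq C_1Kt$ for some $C_1\geq1$ depending only on $\eps$. Since also $t\geq\sqrt n$, the number of codes is at most
\[
    (n+1)^\sigma(eC_1K)^t\,\leq\,(e^2C_1K)^t.
\]
By Markov's inequality, the probability that some code has final score at least $K^{(1+\eps)t}$ is at most $(e^2C_1K^{-\eps})^t$. This is at most $e^{-t}$ when $K_0$ is large. By Claims~\ref{claim:Q} and \ref{claim:code}, the output is proper with probability at most $e^{-n}+e^{-t}\leq2e^{-t}$.
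\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:lower}]
Call the input \emph{valid} if the sets $X_i$ are pairwise disjoint, $G$ has no cycle of length at most $g$, and $G$ has maximum degree at most $\Delta$. A given pair lies in two of the sets $X_i$ with probability at most $(\Delta/n)^2$. A given $h$-cycle lies in $G$ with probability at most $(\Delta/n)^h$. The degree condition holds with probability at least $1/2$, by the Chernoff bound. All these requirements are decreasing events, so Harris's inequality gives
\[
    \P[\text{valid}]\,\geq\,\frac12\left(1-\frac{\Delta^2}{n^2}\right)^{n^2/2}\,\prod_{h=3}^g\left(1-\frac{\Delta^h}{n^h}\right)^{n^h/(2h)}\,\geq\,e^{-\Delta^g}\,\geq\,e^{-n/\Delta^2}.
\]
Fix the random string of the protocol, and extend the protocol arbitrarily to invalid inputs, keeping the limit of $nK$ bits. By Lemma~\ref{lemma:random}, its success probability on a random valid input is at most $2\exp(-n/\Delta+n/\Delta^2)\leq e^{-n/(2\Delta)}$. Averaging over the random string shows that some valid input has the required property.
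\end{proof}

\section{Proofs of Theorem \ref{theo:main} and Corollary \ref{corl:triangle}}\label{sec:final}

A streaming algorithm with $PS\leq nK$ yields a $k$-player protocol that writes at most $knK$ bits. In each pass, the players feed their edges to the algorithm in turn, and each writes the resulting memory state on the board. If $F$ contains a cycle, then every graph of girth greater than $|V(F)|$ is $F$-free. We apply Theorem~\ref{theo:lower} with $g=|V(F)|$, with $\eps/2$ in place of $\eps$, and with $kK$ in place of $K$. Since $\log(kK)=(1+o(1))\log K$, this proves the lower bounds in both statements, provided that $c\leq1/(g+2)$.

If $F$ is bipartite and $s=|V(F)|$, then every $F$-free graph is $K_{s,s}$-free. So Theorem~\ref{theo:upper} completes the proof of Theorem~\ref{theo:main}, with $c=1/(2000s)$.

For the upper bound in Corollary~\ref{corl:triangle}, split $[n]$ into $r\defeq\lceil\Delta\log^2n/K\rceil$ parts and store the edges inside the parts. We have $K/(2\log^2n)\leq\Delta/r\leq K/\log^2n$. By the Chernoff bound, with probability $1-o(1)$ every part induces maximum degree at most $(1+o(1))\Delta/r$. In that case $o(nK)$ bits suffice. By Molloy's theorem \cite{Mol}, a triangle-free graph of maximum degree at most $d$ has chromatic number at most $(1+o(1))d/\log d$ as $d\to\infty$. Coloring the parts optimally with disjoint palettes therefore takes at most
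\[
    \frac{(1+o(1))\,\Delta}{\log\big(K/(2\log^2n)\big)}\,\leq\,(1+\eps)\frac{\Delta}{\log K}
\]
colors, when $C$ is large enough. \qed

\begin{thebibliography}{MNSZ25}

\bibitem[AC08]{AC} D.~Achlioptas and A.~Coja-Oghlan, \emph{Algorithmic barriers from phase transitions}, Proc. FOCS 2008.

\bibitem[AA20]{AA} N.~Alon and S.~Assadi, \emph{Palette sparsification beyond $(\Delta+1)$ vertex coloring}, Proc. APPROX/RANDOM 2020; arXiv:2006.10456.

\bibitem[AS16]{AS} N.~Alon and J.~H.~Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem[ABD23]{ABD} J.~Anderson, A.~Bernshteyn, and A.~Dhawan, \emph{Colouring graphs with forbidden bipartite subgraphs}, Combin. Probab. Comput. \textbf{32} (2023).

\bibitem[ACK19]{ACK} S.~Assadi, Y.~Chen, and S.~Khanna, \emph{Sublinear algorithms for $(\Delta+1)$ vertex coloring}, Proc. SODA 2019.

\bibitem[AKM22]{AKM} S.~Assadi, P.~Kumar, and P.~Mittal, \emph{Brooks' theorem in graph streams: a single-pass semi-streaming algorithm for $\Delta$-coloring}, Proc. STOC 2022; arXiv:2203.10984.

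\bibitem[ASY25]{ASY} S.~Assadi, J.~Sundaresan, and H.~Yazdanyar, \emph{Coloring graphs with few colors in the streaming model}, arXiv:2510.18177.

\bibitem[BB16]{BB} P.~Bennett and T.~Bohman, \emph{A note on the random greedy independent set algorithm}, Random Structures Algorithms \textbf{49} (2016).

\bibitem[BCG20]{BCG} S.~K.~Bera, A.~Chakrabarti, and P.~Ghosh, \emph{Graph coloring via degeneracy in streaming and other space-conscious models}, Proc. ICALP 2020.

\bibitem[Dha24]{Dha} A.~Dhawan, \emph{Palette sparsification for graphs with sparse neighborhoods}, arXiv:2408.08256.

\bibitem[FH26]{FH} M.~Flin and M.~M.~Halld\'orsson, \emph{Beyond Brooks: $(\Delta-1)$-coloring in semi-streaming}, arXiv:2605.07774.

\bibitem[FKNP21]{FKNP} K.~Frankston, J.~Kahn, B.~Narayanan, and J.~Park, \emph{Thresholds versus fractional expectation-thresholds}, Ann. of Math. \textbf{194} (2021).

\bibitem[Fre75]{Fre} D.~A.~Freedman, \emph{On tail probabilities for martingales}, Ann. Probab. \textbf{3} (1975).

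\bibitem[GPW20]{GPW} M.~G\"o\"os, T.~Pitassi, and T.~Watson, \emph{Query-to-communication lifting for BPP}, SIAM J. Comput. \textbf{49} (2020); arXiv:1703.07666.

\bibitem[Joh96]{Joh} A.~Johansson, \emph{Asymptotic choice number for triangle free graphs}, DIMACS technical report, 1996.

\bibitem[Kim95]{Kim} J.~H.~Kim, \emph{On Brooks' theorem for sparse graphs}, Combin. Probab. Comput. \textbf{4} (1995).

\bibitem[KW82]{KW} D.~J.~Kleitman and K.~J.~Winston, \emph{On the number of graphs without $4$-cycles}, Discrete Math. \textbf{41} (1982).

\bibitem[KST54]{KST} T.~K\H{o}v\'ari, V.~T.~S\'os, and P.~Tur\'an, \emph{On a problem of K.~Zarankiewicz}, Colloq. Math. \textbf{3} (1954).

\bibitem[\L uc91]{Luc} T.~\L uczak, \emph{The chromatic number of random graphs}, Combinatorica \textbf{11} (1991).

\bibitem[MYZ24]{MYZ} X.~Mao, G.~Yang, and J.~Zhang, \emph{Gadgetless lifting beats round elimination: improved lower bounds for pointer chasing}, arXiv:2411.10996.

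\bibitem[McD89]{McD} C.~McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics 1989, Cambridge University Press.

\bibitem[Mol19]{Mol} M.~Molloy, \emph{The list chromatic number of graphs with small clique number}, J. Combin. Theory Ser. B \textbf{134} (2019).

\bibitem[MNSZ25]{MNSZ} E.~Mossel, J.~Niles-Weed, N.~Sun, and I.~Zadik, \emph{A Bayesian proof of the spread lemma}, Random Structures Algorithms \textbf{66} (2025), e70008.

\bibitem[Tao20]{Tao} T.~Tao, \emph{The sunflower lemma via Shannon entropy}, blog post, 2020.

\end{thebibliography}

\end{document}
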